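# A short proof of the consistency–robustness classification for robust makespan scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alghouass, Balkanski, Goyal and Megow determined when one schedule can be near-optimal both for a predicted scenario and for the worst case over an uncertainty set. We give a short, self-contained proof of their whole classification. For its most involved case, arbitrary uncertainty on identical machines, a single rebalancing rule replaces their block-packing construction. At consistency $1+1/\lambda$, this rule also improves the robustness from $4\lambda+4$ to $\lceil\lambda\rceil+1$, which is within an additive 2 of the best possible deterministic bound.

## 1. The theorem

There are $n$ jobs and $m$ machines. A *scenario* $q$ specifies the processing time $q_{ij}\ge0$ of job $j$ on machine $i$. A *schedule* is a partition $A=(A_1,\dots,A_m)$ of the jobs, and its makespan is
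$$C(A,q)=\max_i\sum_{j\in A_i}q_{ij}.$$

On *unrelated* machines the $q_{ij}$ are arbitrary. On *restricted-related* machines, job $j$ has a size $p_j$ and a set of eligible machines, and takes time $p_j/s_i$ on an eligible machine of speed $s_i$. Speeds and eligibility are the same in all scenarios, so we identify a scenario with its size vector $p$ and consider only schedules that respect eligibility. The special cases are *restricted assignment* (all speeds are 1), *related machines* (every machine is eligible) and *identical machines* (both).

An instance consists of a bounded set $\mathcal U$ of scenarios and a prediction $\hat q\in\mathcal U$, written $\hat p$ when it is a size vector. There are three uncertainty models, each a special case of the next.

- **Interval:** $\mathcal U=\{p:p^-\le p\le p^+\}$. On unrelated machines, each $q_{ij}$ has its own interval.
- **Budgeted:** in addition, at most $\Gamma$ jobs exceed their lower size, where $\Gamma\ge1$ is an integer. Interval uncertainty is the case $\Gamma=n$.
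- **Arbitrary:** there is no further condition on $\mathcal U$.

The two benchmarks are
$$P=\min_A C(A,\hat q),\qquad R=\min_A\,\sup_{q\in\mathcal U}C(A,q).$$
An algorithm is *$\alpha$-consistent* if its output satisfies $C(A,\hat q)\le\alpha P$. It is *$\beta$-robust* if $C(A,q)\le\beta R$ for every $q\in\mathcal U$. For a randomized algorithm we require these bounds only in expectation, for each fixed scenario.

**Theorem.** *For every $\lambda>0$ there are deterministic algorithms with consistency $1+1/\lambda$ and robustness*

- **(a)** *$1+\lambda$, for interval uncertainty on restricted-related machines;*
- **(b)** *$2+\lambda$, for budgeted uncertainty with restricted assignment;*
- **(c)** *$1+\lceil\lambda\rceil$, for arbitrary uncertainty on identical machines.*

**(d)** *For all $\alpha,\beta\ge1$, each of the following settings has an instance on which no algorithm, even a randomized one, is both $\alpha$-consistent and $\beta$-robust:*

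1. *interval uncertainty on unrelated machines, with one job and two machines;*
2. *budgeted uncertainty on related machines, with $\Gamma=1$;*
3. *arbitrary uncertainty with restricted assignment.*

By the inclusions between the models, this settles all twelve cases. The table gives the robustness at consistency $1+1/\lambda$; "none" means that no constant tradeoff exists.

| | Identical | Restricted | Related | Unrelated |
|---|---|---|---|---|
| Interval | $1+\lambda$ | $1+\lambda$ | $1+\lambda$ | none |
| Budgeted | $1+\lceil\lambda\rceil$ | $2+\lambda$ | none | none |
| Arbitrary | $1+\lceil\lambda\rceil$ | none | none | none |

## 2. Previous work and what is new

The classification is the main result of Alghouass, Balkanski, Goyal and Megow, stated as three theorems in [1, §1.1]. I know of no other proof of it. They prove (a), (b) and (d). In place of (c), they obtain consistency $1+2/\lambda$ with robustness $2\lambda+4$. Part (c) with parameter $\lambda/2$ gives the same consistency with robustness below $\lambda/2+2$. Thus the theorem above contains their result at full strength.

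The proof is simpler in three places.

**Arbitrary uncertainty.** This is the main new argument. The proof in [1, §5.1 and App. F.1] cuts the small jobs into two kinds of blocks, computes residual capacities, and packs each kind by its own rule. It needs three auxiliary lemmas and a final weighted count. We repeat one step, moving small jobs from an overloaded machine to an underloaded one, and count how often a machine can receive. As in [1], large jobs keep their predicted positions, and robustness comes from covering each machine by a few parts of the robust schedule. The rebalancing step is inspired by Walker's alias method [4].

**Interval and budgeted uncertainty.** One algorithm treats both models, and one inequality gives both sides of the tradeoff. The LP duality and truncated deviations of [1, §4.1] are not needed, nor is re-optimizing subinstances. Choosing between two schedules by a ratio threshold is the idea of [1, §3.1], used earlier for makespan and memory by Saule, Dutot and Mounié [3]. Our surrogate sizes are a threshold-free variant of those of Bougeret, Jansen, Poss and Rohwedder [2, Theorem 1].

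**Impossibility.** Our three instances are adapted from [1]. We scale them to satisfy the same four inequalities. One calculation then replaces the separate deterministic and randomized arguments of [1, Apps. C.4, D.2, F.3].

No result from these papers is assumed below.

## 3. Proof of the theorem

For (a)–(c), fix a schedule $S$ attaining $P$ and a schedule $T$ attaining $R$. If $P=0$, all predicted sizes vanish and $T$ is optimal for both benchmarks. So assume $P>0$. Since $\hat p\in\mathcal U$, also $R>0$.

### 3.1 Interval and budgeted uncertainty: parts (a) and (b)

Call $p_j^+-p_j^-$ the *deviation* of job $j$. On each machine of $T$, *raise* the $\Gamma$ jobs of largest deviation to their upper sizes (all its jobs, if it has fewer than $\Gamma$). Leave the other jobs at their lower sizes, and call the resulting size vector $w$. On each $T_i$ it agrees with some scenario in $\mathcal U$, so $C(T,w)\le R$.

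Put $u=(\lambda R/P)\,\hat p$, so that $C(S,u)=\lambda R$. Define the schedule $A$ as follows.

> Job $j$ goes to its machine in $S$ if $u_j>w_j$, and to its machine in $T$ otherwise.

This respects eligibility, and for every machine $i$,
$$\frac1{s_i}\sum_{j\in A_i}\max(u_j,w_j)\;\le\;\frac1{s_i}\sum_{j\in S_i}u_j+\frac1{s_i}\sum_{j\in T_i}w_j\;\le\;(1+\lambda)R.$$
So $C(A,u)$ and $C(A,w)$ are both at most $(1+\lambda)R$. The first bound says exactly that $C(A,\hat p)\le(1+1/\lambda)P$.

In (a) we have $\Gamma=n$, so $w=p^+$ dominates every scenario. The second bound is then the claimed robustness.

In (b) all speeds are 1. An unraised job shares its machine in $T$ with $\Gamma$ raised jobs. Their deviations are each at least its own and sum to at most $R$, so its deviation is at most $R/\Gamma$. A scenario $p\in\mathcal U$ therefore exceeds $w$ on at most $\Gamma$ jobs, by at most $R/\Gamma$ on each. Hence
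$$C(A,p)\le C(A,w)+R\le(2+\lambda)R.\qquad\blacksquare$$

### 3.2 Arbitrary uncertainty: part (c)

Give the jobs of $T_i$ the *colour* $i$. In every scenario, the jobs of one colour have total size at most $R$. So it suffices to find a schedule with predicted makespan at most $(1+1/\lambda)P$ and at most $1+\lceil\lambda\rceil$ colours on each machine.

From now on, all sizes and loads are the predicted ones, scaled so that $P=\lambda$. A job is *large* if its size exceeds 1, and *small* otherwise. A machine is *overloaded* if its load exceeds $\lambda+1$.

> Place the large jobs as in $S$ and the small jobs as in $T$. While some machine $a$ is overloaded, choose a machine $b$ with load below $\lambda$ and *pour*: move small jobs from $a$ to $b$ one at a time, stopping as soon as $a$ has load at most $\lambda$ or $b$ has load at least $\lambda$.

The machine $b$ exists because the average load is at most $\lambda$. The machine $a$ has a small job to give whenever its load exceeds $\lambda$, because its large jobs lie in $S_a$.

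*Makespan.* A pour leaves its receiver with load below $\lambda+1$. So once a machine has received, it is never overloaded again and never gives again. Each job therefore moves at most once. It follows that the process ends, with makespan at most $\lambda+1=(1+1/\lambda)P$, and that a pour from $a$ carries only jobs of colour $a$.

*Colours.* Suppose machine $b$ holds $h$ large jobs and receives $t$ pours. Its other jobs all have colour $b$, so it ends with at most $1+h+t$ colours.

If $t=0$, then $h+t=h\le\lambda$. If $t\ge1$, the load of $b$ stays below $\lambda$ from the start of its first pour to the start of its last. Each of the first $t-1$ pours therefore stopped because the giver fell from above $\lambda+1$ to at most $\lambda$. So each carried load more than 1. Counting the load of $b$ just before its last pour gives
$$h+(t-1)<\lambda.$$
In both cases $h+t\le\lceil\lambda\rceil$. $\blacksquare$

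### 3.3 Impossibility: part (d)

Fix an integer $k>\alpha+2\beta$. In each instance below, some machines are called *safe*, and $Q$ is a random scenario from $\mathcal U$. For a schedule $A$, let $x$ be the fraction of jobs on safe machines. We will check that, for every $A$,
$$P\le k,\qquad R\le2k^2,\qquad C(A,\hat q)\ge xk^2,\qquad \mathbb E_Q\,C(A,Q)\ge(1-x)k^3.\tag{$*$}$$

This suffices. Suppose a randomized algorithm is $\alpha$-consistent and $\beta$-robust, and let $\bar x$ be its expected value of $x$. Draw $Q$ independently of the algorithm. Taking expectations in $(*)$ gives $\bar xk\le\alpha$ and $(1-\bar x)k\le2\beta$. Adding these gives $k\le\alpha+2\beta$, a contradiction.

**1. Unrelated machines, intervals.** There is one job. It takes time $k^2$ on the safe machine. On the other machine its time lies in $[k,k^3]$, with value $k$ in the prediction and $k^3$ in $Q$. All four inequalities are immediate.

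**2. Related machines, $\Gamma=1$.** There are $k^2$ jobs with sizes in $[k,k^3]$, all predicted to be $k$. There is one safe machine of speed $k$, and there are $k^2$ slow machines of speed 1. The scenario $Q$ raises one uniformly random job to size $k^3$.

One job per slow machine gives $P\le k$. Putting all jobs on the safe machine gives $R\le(k^3+k^3)/k=2k^2$. In $A$, the safe machine has predicted load $xk^2$. With probability $1-x$ the raised job is on a slow machine, where it takes time $k^3$.

**3. Restricted assignment, arbitrary uncertainty.** The jobs are the cells of a grid with $k$ rows and $k^2$ columns, all of predicted size 1. Each row and each column is a machine, and the rows are safe. A job may run on its row or on its column. Besides the prediction, $\mathcal U$ has one scenario per column, in which the jobs of that column have size $k^2$ and all others have size 1. Let $Q$ be the scenario of a uniformly random column.

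Using only columns gives $P\le k$, and using only rows gives $R\le2k^2$. In $A$, the $k$ rows hold $xk^3$ jobs, so some row holds at least $xk^2$. A random column holds $(1-x)k$ jobs on average, and each has size $k^2$ in that column's scenario.

This verifies $(*)$ in all three settings and completes the proof of the theorem. $\blacksquare$

## 4. Remarks

These remarks are not needed for the theorem.

**Running time.** Given $S$ and $T$, both algorithms run in polynomial time. Their analysis uses only that $P$ is the predicted makespan of $S$ and that $R$ is the worst-case makespan of $T$. If $S$ is $\gamma$-approximate and $T$ is $\gamma_{\rm rob}$-approximate, the consistency is therefore multiplied by $\gamma$ and the robustness by $\gamma_{\rm rob}$. The pouring algorithm needs no access to $\mathcal U$ beyond the schedule $T$.

**For $\lambda>1$, part (c) is within an additive 2 of the deterministic optimum.** This follows from the example in [1, §3.2]. Let $k=\lceil\lambda\rceil-1$. Take $k+1$ identical machines, $k$ jobs of fixed size 1, and $k$ jobs with sizes in $[1/k,k]$, predicted to be $1/k$. Then $P=1$ and $R=k$.

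Since $1+1/\lambda<1+1/k$, consistency $1+1/\lambda$ forces each fixed-size job to be alone on its machine. The other $k$ jobs then share one machine, whose worst-case load is $k^2$. So the robustness is at least $\lceil\lambda\rceil-1$.

**For $\lambda\le1$, part (c) is optimal among deterministic algorithms, even for budgeted uncertainty.** Take $m\ge2$ identical machines and $\Gamma=m$. There are $m-1$ *spikes* with sizes in $[0,m]$ and $2m^2$ *grains* with sizes in $[1/(2m^2),1]$. Predict the lower sizes, so that $P=1/m$. Placing each spike alone and all grains together gives $R\le m+1$.

A schedule with worst-case makespan below $2m-1$ puts the spikes on distinct machines, each with at most $m-2$ grains. The remaining machine then has at least $m^2$ grains, so its predicted load is at least $1/2=(m/2)P$. Thus consistency below $m/2$ forces robustness at least $(2m-1)/(m+1)$. Letting $m\to\infty$ shows that any constant consistency forces robustness at least 2.

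**An open question of [1].** Section 6 of [1] asks whether budgeted uncertainty admits the tradeoff $(1+1/\lambda,\,1+\lambda)$. For deterministic algorithms on identical machines, part (c) shows that it does for every positive integer $\lambda$. The last example shows that it does not for any $\lambda<1$.

## References

[1] Y. Alghouass, E. Balkanski, V. Goyal and N. Megow. *A Consistency–Robustness Framework for Robust Optimization: Integrating Predictions into Robust Scheduling.* arXiv:2608.00848, 2026.

[2] M. Bougeret, K. Jansen, M. Poss and L. Rohwedder. *Approximation results for makespan minimization with budgeted uncertainty.* Theory of Computing Systems 65, 2021. arXiv:1905.08592.

[3] E. Saule, P.-F. Dutot and G. Mounié. *Scheduling with storage constraints.* Proc. IEEE International Parallel and Distributed Processing Symposium (IPDPS), 2008.

[4] A. J. Walker. *An efficient method for generating discrete random variables with general distributions.* ACM Transactions on Mathematical Software 3(3), 253–256, 1977.
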